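\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Tb}{\mathscr{T}^{\mathrm{bp}}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Leb}{\mathscr{L}^1}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}

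\begin{document}

\title[A short proof of Lorentzian localization]{A short proof of Lorentzian
localization and of two synthetic singularity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and McCann proved singularity theorems of Frankel--Galloway and Hawking
type for timelike essentially nonbranching metric measure spacetimes with a
variable lower bound on the timelike Ricci curvature. Both rest on their
localization theorem. We give a short proof of these three results, starting
from the definition of the condition $\TCD_p^e(k,N)$.

The main observation is that an absolutely continuous measure can be slid along
transport rays so that it stays absolutely continuous. This makes branching
points and endpoints negligible and, by Fubini's theorem, produces the densities
on the needles. One midpoint inequality then gives their sharp concavity. No
theory of optimal maps is needed.
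\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Outline}
On a smooth $N$-dimensional spacetime with $\mathrm{Ric}\geq k$ in all timelike
directions, the area element $h$ along the normal geodesics of a spacelike
hypersurface obeys
\begin{equation}\label{eq:ODI}
f''+\frac{k}{N-1}\,f\leq 0,\qquad f:=h^{1/(N-1)}.
\end{equation}
Many singularity theorems are consequences of this inequality.
Cavalletti--Mondino \cite{CM24} defined timelike Ricci bounds on nonsmooth spaces
through the convexity of an entropy, and Braun--McCann \cite{BM} extended the
definition to variable $k$. In that setting the difficulty is to recover
\eqref{eq:ODI}. One has to split the reference measure along geodesics which may
branch, and to pass from the exponent $1/N$ in the definition to the exponent
$1/(N-1)$. The purpose of this note is to do both by elementary means.

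\subsection*{Results}
Fix $0<p<1$, $N>1$, and a lower semicontinuous function $k\colon\M\to\R$.
Throughout, $(\M,l,\m)$ is a timelike $p$-essentially nonbranching
$\TCD_p^e(k,N)$ space and $\m$ has full support. These are the standing
hypotheses of \cite[Ch.~7]{BM}; we recall them in Section~\ref{sec:setting}.

\subsubsection*{Localization}
Let $E\subset\M$ be a Borel set which contains every $l$-geodesic with endpoints
in $E$. Let $u\colon E\to\R$ be a Borel function with
\begin{equation}\label{eq:steep}
u(y)-u(x)\geq l(x,y)\qquad\text{for all }x,y\in E.
\end{equation}
For $x,y\in E$, write $x\prec y$ if $u(y)-u(x)=l(x,y)>0$. Let $\Tb$ be the set of
points occurring in such a pair. A \emph{needle} is a curve $g\colon I\to E$ on
an open interval such that $u(g(t))=t$ and $g(t)\prec g(t')$ for $t<t'$, and
which has no such extension to a larger open interval.

\begin{theorem}[Localization, cf.~{\cite[\S\S6.5--6.6]{BM}}]\label{th:loc}
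Assume $\m[\Tb]>0$. Up to an $\m$-negligible set, $\Tb$ is a disjoint union of
needles $g_\alpha\colon I_\alpha\to E$, $\alpha\in Q$. There are a probability
measure $\q$ on $Q$ and densities $h_\alpha$ on $I_\alpha$ with
\begin{equation}\label{eq:dis}
\m|_{\Tb}=\int_Q (g_\alpha)_\sharp(h_\alpha\,\Leb)\dd\q(\alpha).
\end{equation}
For $\q$-a.e.~$\alpha$, the density $h_\alpha$ is positive, locally Lipschitz, and
satisfies \eqref{eq:ODI} in the sense of distributions with
$k_\alpha:=k\circ g_\alpha$ in place of $k$.
\end{theorem}

\subsubsection*{Applications}
The two singularity theorems follow by comparison along needles.

\begin{theorem}[Frankel--Galloway-type theorem {\cite[Thm.~1.2]{BM}}]\label{th:FG}
Let $o\in\M$ and $\beta,R>0$. If
\[
k\geq (N-1)\Big[\frac14+\beta^2\Big]\,l(o,\cdot)^{-2}
\quad\text{on }\{l(o,\cdot)>R\},
\]
then $l(x,y)\leq R\,\e^{\pi/\beta}$ for all $x,y\in I^+(o)$.
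\end{theorem}

In the next statement, $\hh_0$ is the surface measure of $V$ and $V^{0,T}$ is the
region swept out by its needles up to time $T$; see Subsection~\ref{sub:hawking}.

\begin{theorem}[Hawking-type theorem {\cite[Thm.~1.3]{BM}}]\label{th:H}
Assume $k\geq K$ for a constant $K<0$, and set $\varkappa:=\sqrt{-K/(N-1)}$. Let
$V$ be an achronal, future timelike complete Borel set with $\hh_0[V]<\infty$ and
forward mean curvature at most $-\beta<0$. If $T,\delta>0$ satisfy
\[
\hh_0[V]^{-1}\int_{V^{0,T}}k_-\dd\m<
\Big[\frac{\sinh(\varkappa\,\delta)}{\sinh(\varkappa\,(T+\delta))}\Big]^{N-1}
\Big[\beta-\frac{N-1}{T}\Big],
\]
then some needle issuing from $V$ has length less than $T+\delta$.
\end{theorem}

We prove this in the stronger form of \cite[\S7.3]{BM}, where $k$ need not be
bounded from below (Theorem~\ref{th:H2}). The further assumptions made there,
properness of $\M$ and $\m[V]=0$, are not needed. The smooth predecessors of
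Theorems~\ref{th:FG} and \ref{th:H} are due to Frankel--Galloway \cite{FG}, after
Schneider \cite{Sch}, and to Graf--Kontou--Ohanyan--Schinnerl \cite{GKOS}.

\subsection*{Method and earlier work}
Localization on Riemannian manifolds is due to Klartag \cite{Kl}.
Cavalletti--Mondino extended it to metric measure spaces \cite{CM17} and, for
constant $k$, to the Lorentzian setting \cite{CM24,CMiso}. For subsequent
developments see \cite{Ak,Br24,BS}.

The proof in \cite{BM}, which is the shortest we know of in this generality, starts
from the existence and uniqueness of optimal maps \cite{Br23,CM24}. From these it
derives a pathwise form of the curvature condition, which is then localized and
globalized again along the needles. Theorem~\ref{th:FG} further passes through
Kantorovich duality for $\ell_1$ and a sharp Brunn--Minkowski inequality, and
Theorem~\ref{th:H} through a segment inequality. We use none of these results.
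Three observations replace them.
\begin{itemize}
\item \textbf{Sliding.} Absolutely continuous mass can be moved along rays and
kept absolutely continuous, whether or not the rays branch
(Lemma~\ref{le:slide}). Sliding a set of interior branching points once backward
and twice forward contradicts the definition of essential nonbranching directly.
\item \textbf{Quasi-invariance.} The same lemma shows that translation along
needles preserves null sets. So $\m$ is equivalent to a product measure, and
$h$ is a Radon--Nikod\'ym derivative.
\item \textbf{Midpoints.} On sets where $h$ is almost constant, the entropy
inequality becomes a pointwise midpoint inequality. Its Taylor expansion is
\eqref{eq:ODI}.
\end{itemize}

Several ideas are borrowed. The argument with uncountably many disjoint
translates, and the use of translated sets to obtain absolutely continuous
conditional measures, come from Bianchini--Cavalletti \cite{BC}. The branching
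sets, and the optimality of couplings which are monotone in $u$, come from
Cavalletti \cite{Ca}; see also \cite{CM24}. Gluing geodesics into a branching
plan is a device of Rajala--Sturm \cite{RS} and Cavalletti--Mondino
\cite{CMmaps}. Optimizing a stretching factor to replace $N$ by $N-1$ goes back
to Cavalletti--Sturm \cite{CS} and \cite{CM17}. The one-dimensional estimates in
Section~\ref{sec:app} are those of \cite{BM,GKOS,Ket}, except that we integrate
them over all needles instead of selecting favorable ones. Our contribution is
the direct route from the definitions to Theorem~\ref{th:loc}.

\subsection*{Organization}
Section~\ref{sec:setting} recalls the definitions. Theorem~\ref{th:loc} is
proved in Section~\ref{sec:loc}, and the singularity theorems in
Section~\ref{sec:app}.

\section{Metric measure spacetimes}\label{sec:setting}

\subsection{Basic notions}
The space $\M$ is Polish and locally compact, and $\m$ is a Radon measure with
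full support. The function $l\colon\M^2\to[0,\infty)\cup\{-\infty\}$ vanishes on
the diagonal and obeys $l(x,z)\geq l(x,y)+l(y,z)$. We write $x\leq y$ if
$l(x,y)\geq0$ and $x\ll y$ if $l(x,y)>0$. These relations define the causal and
chronological futures and pasts $J^\pm$ and $I^\pm$, and we set
$J(C_0,C_1):=J^+(C_0)\cap J^-(C_1)$. An \emph{$l$-geodesic} is a map
$\gamma\colon[0,1]\to\M$ with $l(\gamma_s,\gamma_t)=(t-s)\,l(\gamma_0,\gamma_1)>0$
for all $s<t$. We require the following.
\begin{itemize}
\item \textbf{Continuity.} The positive part $l_+$ is continuous.
\item \textbf{Global hyperbolicity.} The relation $\leq$ is a closed partial
order, and $J(C_0,C_1)$ is compact whenever $C_0$ and $C_1$ are.
\item \textbf{Regular geodesy.} Any points $x\ll y$ are joined by an
$l$-geodesic, and all $l$-geodesics are continuous.
\end{itemize}
This is the causal framework of \cite{BM}, in the equivalent form given in
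\cite[\S2.5]{BM}; it builds on \cite{KS,Mc}. Note that if $l(x,z)$ and $l(z,y)$
are positive with sum $l(x,y)$, then $l$-geodesics from $x$ to $z$ and from $z$
to $y$ concatenate, at constant speed, to an $l$-geodesic.

\subsection{Timelike curvature-dimension condition}
All probability measures in this subsection have compact support. Let
$\ell_p(\mu,\nu)$ be the supremum of $\|l\|_{L^p(\pi)}$ over the couplings $\pi$
of $\mu$ and $\nu$ concentrated on $\{l\geq0\}$. If such couplings exist,
compactness gives a maximizer, called \emph{optimal}. A \emph{plan} is a
probability measure on $l$-geodesics whose endpoint coupling is optimal. Set
\[
\U_N(\mu):=\exp\Big[-\frac1N\int\log\rho\dd\mu\Big]\quad\text{if }\mu=\rho\,\m,
\]
and $\U_N(\mu):=0$ if $\mu$ is not absolutely continuous.

For continuous $\kappa$, let $v$ solve $v''+\kappa v=0$ with $v(0)=0$ and
$v'(0)=1$. Put $\sigma_\kappa^{(s)}(\theta):=v(s\theta)/v(\theta)$ if $v>0$ on
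$(0,\theta]$, and $\sigma_\kappa^{(s)}(\theta):=\infty$ otherwise. This is
nondecreasing in $\kappa$ by Sturm's comparison theorem, and it extends to lower
semicontinuous $\kappa$ by monotone approximation from below. For a plan $\bpi$,
define $\theta>0$ and $k^\pm_{\bpi}$ by
\[
\theta^2:=\int l(\gamma_0,\gamma_1)^2\dd\bpi,\qquad
k^+_{\bpi}(s\theta)=k^-_{\bpi}((1-s)\theta)
:=\frac1{\theta^2}\int k(\gamma_s)\,l(\gamma_0,\gamma_1)^2\dd\bpi.
\]

\begin{definition}[Curvature bound {\cite{BM}}]
The condition $\TCD_p^e(k,N)$ asks the following of all absolutely continuous
$\mu_0,\mu_1$ with an optimal coupling concentrated on $\{l>0\}$. They are joined
by a plan $\bpi$ and by a narrowly continuous curve $(\mu_s)_{s\in[0,1]}$ with
$\ell_p(\mu_s,\mu_t)=(t-s)\,\ell_p(\mu_0,\mu_1)$ for $s<t$, such that for all $s$,
\[
\U_N(\mu_s)\geq\sigma^{(1-s)}_{k^-_{\bpi}/N}(\theta)\,\U_N(\mu_0)
+\sigma^{(s)}_{k^+_{\bpi}/N}(\theta)\,\U_N(\mu_1).
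\]
\end{definition}

We need only one consequence. Suppose $\mu_0$ and $\mu_1$ have bounded densities
and live on compact sets with $C_0\times C_1\subset\{l>0\}$. If $k\geq K$ on
$J(C_0,C_1)$ for a constant $K$, then
\begin{equation}\label{eq:TCD}
\U_N(\mu_s)\geq\sigma^{(1-s)}_{K/N}(\theta)\,\U_N(\mu_0)
+\sigma^{(s)}_{K/N}(\theta)\,\U_N(\mu_1),
\end{equation}
where $\theta$ lies between the minimum and the maximum of $l$ on $C_0\times C_1$.

\begin{definition}[Essential nonbranching {\cite{Br23}}]\label{def:nb}
The space is \emph{timelike $p$-essentially nonbranching} if every plan with
absolutely continuous, compactly supported endpoint marginals is concentrated on
a Borel set in which no two distinct $l$-geodesics agree on a nondegenerate
interval.
\end{definition}

\subsection{Standard tools}
``Measurable'' will mean universally measurable, a property of maps that is stable
under composition. In Polish spaces, the projection of a Borel subset of a product
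is measurable, and the subset has a measurable section over its projection
\cite[Thms.~18.1, 21.10]{Ke}. We also use the gluing lemma and two facts about
narrow convergence on compact metric spaces: limits of optimal couplings for a
continuous cost are optimal, and $\U_N$ is upper semicontinuous
\cite[Thms.~5.20, 29.20]{Vi}.

\section{One-dimensional localization}\label{sec:loc}

\subsection{Framework}
Fix $E$ and $u$ as in Theorem~\ref{th:loc}. If $x\prec y$, we call $y$ a
\emph{successor} of $x$ and $x$ a \emph{predecessor} of $y$, at \emph{distance}
$l(x,y)$. By \eqref{eq:steep} and the reverse triangle inequality, $\prec$ is
transitive. Conversely, let $x\prec y$, and let $l(x,z)$ and $l(z,y)$ be positive
with sum $l(x,y)$. Then $z$ lies on an $l$-geodesic from $x$ to $y$, hence in $E$,
and \eqref{eq:steep} forces $x\prec z\prec y$. In particular, $l$-geodesics from
$x$ to $y$ are chains for $\prec$.

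Every statement below has a time-reversed version, obtained by transposing $l$
and replacing $u$ by $-u$.

\subsection{Interpolation along rays}
Let $\varphi$ be an increasing affine function with $\varphi(t)>t$ on a compact
interval $I$. Set
\[
\Gamma_\varphi:=\{(x,y): x\prec y,\ u(x)\in I,\ u(y)=\varphi(u(x))\}.
\]

\begin{lemma}[Optimal couplings follow rays]\label{le:opt}
Suppose the compactly supported probability measures $\mu_0$ and $\mu_1$ have a
coupling concentrated on $\Gamma_\varphi$. Then their optimal couplings are
exactly those concentrated on $\Gamma_\varphi$.
\end{lemma}

\begin{proof}
Let $b$ be a primitive of $t'\mapsto p\,(t'-\varphi^{-1}(t'))^{p-1}$ on
$\varphi(I)$. For $t\in I$, the function $t'\mapsto(t'-t)^p-b(t')$ on
$\varphi(I)\cap[t,\infty)$ has positive derivative to the left of $\varphi(t)$
and negative derivative to the right. So it attains its maximum $a(t)$ only at
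$\varphi(t)$. If $x\leq y$ lie in $E$, with $u(x)\in I$ and $u(y)\in\varphi(I)$,
it follows that
\[
l(x,y)^p\leq(u(y)-u(x))^p\leq a(u(x))+b(u(y)),
\]
with equality throughout exactly on $\Gamma_\varphi$. The right-hand side has the
same integral for all couplings.
\end{proof}

\begin{lemma}[Interpolation]\label{le:int}
In Lemma~\ref{le:opt}, suppose also that $\mu_0$ has bounded density and that
$\mu_0,\mu_1$ live on compact sets with $C_0\times C_1\subset\{l>0\}$. Let
$0<s<1$. Then there is a random triple $(x,z,y)$ with marginal laws
$\mu_0,\nu,\mu_1$ such that $\nu$ is absolutely continuous and, almost surely,
\[
(x,y)\in\Gamma_\varphi,\qquad x\prec z\prec y,\qquad l(x,z)=s\,l(x,y).
\]
If $\mu_1$ has bounded density as well and $k\geq K$ on $J(C_0,C_1)$, we can
arrange that $\mu_s:=\nu$ obeys \eqref{eq:TCD}.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:opt}, it suffices to find a triple such that $\nu$ has the
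stated properties, the law of $(x,y)$ is optimal, and
\begin{equation}\label{eq:between}
l(x,z)=s\,l(x,y),\qquad l(z,y)=(1-s)\,l(x,y)\qquad\text{a.s.}
\end{equation}
This construction will not involve $u$.

First let $\mu_1$ have bounded density, and take $\nu:=\mu_s$ from
\eqref{eq:TCD}. It lives on $J(C_0,C_1)$, and it is absolutely continuous because
$\U_N(\nu)>0$. Glue optimal couplings of $(\mu_0,\nu)$ and $(\nu,\mu_1)$ to a
triple $(x,z,y)$. Minkowski's inequality for $p<1$ gives
\begin{align*}
\ell_p(\mu_0,\mu_1)\geq\|l(x,y)\|_p&\geq\|l(x,z)+l(z,y)\|_p\\
&\geq\|l(x,z)\|_p+\|l(z,y)\|_p=\ell_p(\mu_0,\mu_1).
\end{align*}
So equality holds throughout. Thus $(x,y)$ is optimal, $l(x,z)+l(z,y)=l(x,y)$
a.s., and the two summands are proportional. Their norms have ratio $s:(1-s)$,
which proves \eqref{eq:between}.

In general, enlarge $C_1$ to a compact neighborhood, keeping
$C_0\times C_1\subset\{l>0\}$. Since $\m$ has full support, $\mu_1$ is a narrow
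limit of measures on $C_1$ with bounded densities. Apply the first case to these,
with a lower bound $K<0$ for $k$ on $J(C_0,C_1)$. The triples take values in a
fixed compact set, and by \eqref{eq:TCD} their middle marginals have $\U_N$ bounded
away from zero. This bound, optimality, and \eqref{eq:between} all pass to a
subsequential limit of their laws.
\end{proof}

\begin{lemma}[Sliding]\label{le:slide}
Let $0<s<r$, let $Y\subset\M$ be Borel, and let $\mu$ be an absolutely continuous
probability measure. Suppose $\mu$-a.e.~point has a successor in $Y$ at distance
$r$. Then there is a random triple $(x,z,y)$ such that $x$ has law $\mu$, the law
of $z$ is absolutely continuous and, almost surely,
\[
x\prec z\prec y,\qquad y\in Y,\qquad l(x,z)=s,\qquad l(x,y)=r.
\]
\end{lemma}

\begin{proof}
Select such a successor $S(x)$ measurably. The open set $\{l>0\}$ is a countable
union of compact rectangles. Hence $\mu$-almost all of $\M$ splits into countably
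many sets $A_j$ of positive measure such that $u$ and the density of $\mu$ are
bounded on $A_j$, and $A_j\times S(A_j)$ lies in one of the rectangles. Apply
Lemma~\ref{le:int} to the normalized restriction of $\mu$ to $A_j$ and its image
under $S$, with $\varphi(t)=t+r$ and parameter $s/r$. Then mix the resulting laws
with weights $\mu[A_j]$.
\end{proof}

\subsection{Negligibility of bad points}

\begin{definition}[Regular points]
A point is \emph{interior} if it has both a predecessor and a successor. It is
\emph{forward branching} if it has two distinct successors at the same distance,
and \emph{backward branching} if it has two such predecessors. An interior point
which is branching in neither direction is \emph{regular}.
\end{definition}

These sets are measurable, being Boolean combinations of projections of Borel sets.

\begin{proposition}[Negligibility of bad points]\label{pr:bad}
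$\m$-a.e.~point of $\Tb$ is regular.
\end{proposition}

\begin{proof}
By time reversal, it suffices to treat two kinds of points.

\textbf{Step 1.} \emph{Interior forward branching points.} Such a point has a
predecessor at a rational distance. It also has two distinct successors at a
common rational distance: move two given ones slightly back along $l$-geodesics,
which are continuous. Suppose these points are not negligible. Since $\M$ has a
countable base of compact neighborhoods, we then find $r,r'>0$ and compact sets
$A,Y_0,Y_1,Y_2$ such that
\begin{itemize}
\item $\m[A]>0$, $u$ is bounded on $A$, and $Y_1\cap Y_2=\emptyset$;
\item every $x\in A$ has a predecessor in $Y_0$ at distance $r'$, and successors
in $Y_1$ and in $Y_2$ at distance $r$.
\end{itemize}

We claim that for $s<r$ close to $r$, there are no points $x\in A$, $z\in\M$, and
$y_i\in Y_i$ with
\begin{equation}\label{eq:quad}
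l(x,z)=s,\qquad z\leq y_i,\qquad l(x,y_i)=r\qquad(i=1,2).
\end{equation}
Otherwise, compactness of $J(A,Y_1)$ gives a solution of \eqref{eq:quad} with
$s=r$. By the reverse triangle inequality, an $l$-geodesic from $x$ to $z$ then
remains an $l$-geodesic when its endpoint is changed to $y_i$. As $l$-geodesics
are continuous, $y_1=z=y_2$, which is absurd.

Fix such an $s$, and let $x$ be uniformly distributed in $A$. Use
Lemma~\ref{le:slide} to slide $x$ backward by $r'/2$ towards $Y_0$, and forward by
$s$ towards $Y_1$ and towards $Y_2$. Gluing along $x$, we get random points with
$z_0\prec x\prec z_1$ and $x\prec z_2$. Their laws are absolutely continuous and
live on the compact sets $J(Y_0,A)$ and $J(A,Y_i)$. By the claim, $z_1\neq z_2$
a.s.

Select $l$-geodesics measurably from their endpoints, and let $\gamma^i$ be the
concatenation from $z_0$ through $x$ to $z_i$. Almost surely, $\gamma^1$ and
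$\gamma^2$ are distinct $l$-geodesics which agree on an initial interval. The
average of their laws is a plan by Lemma~\ref{le:opt}, with
$\varphi(t)=t+s+r'/2$. Any Borel set of full measure for this plan contains both
$\gamma^1$ and $\gamma^2$ a.s. This contradicts Definition~\ref{def:nb}.

\textbf{Step 2.} \emph{Points with a successor but no predecessor.} If these are
not negligible, a compact set $A$ of them with $\m[A]>0$ has successors at a
common distance $r$. For $0<s<r$, let $A_s$ be the set of regular points with a
predecessor in $A$ at distance $s$. Sliding the uniform distribution on $A$ by $s$
gives an absolutely continuous law on interior points. These are a.s.~regular by
Step~1 and its time reversal, so $\m[A_s]>0$.

The sets $A_s$ are disjoint. Indeed, let a regular point $z$ have predecessors
$x,x'\in A$ at distances $s<s'$. An $l$-geodesic from $x'$ to $z$ contains a
predecessor of $z$ at distance $s$, which must be $x$. Thus $x'\prec x$, which is
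impossible. But the $\sigma$-finite measure $\m$ cannot charge uncountably many
disjoint sets.
\end{proof}

\subsection{Disintegration}
Let $x$ be regular. The values of $u$ at $x$, its predecessors, and its successors
form an interval, whose interior we call $I_x$. For $t\in I_x$, exactly one of
these points has value $t$; call it $g_x(t)$. By uniqueness, $g_x(t)$ is measurable
in $(x,t)$. Also by uniqueness, on $[a,b]\subset I_x$ with $a<u(x)<b$ the curve
$g_x$ follows any $l$-geodesic from $g_x(a)$ through $x$ to $g_x(b)$. Hence $g_x$
is a continuous needle.

\begin{lemma}[Quasi-invariance]\label{le:qi}
Let $\m[Z]=0$ and $s\in\R$. Then the set of regular $x$ with $u(x)+s\in I_x$ and
$g_x(u(x)+s)\in Z$ is $\m$-negligible.
\end{lemma}

\begin{proof}
We may assume $s>0$. If the claim fails, a compact subset of positive measure has
successors at a common distance $r>s$. Slide its uniform distribution by $s$. The
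resulting point is $g_x(u(x)+s)\in Z$, yet its law is absolutely continuous.
\end{proof}

\begin{proof}[Proof of the decomposition \eqref{eq:dis}]
Let $\T$ be the set of regular $x$ such that $g_x(u(x)+s)$ is regular for all
rational $s$ with $u(x)+s\in I_x$. By Proposition~\ref{pr:bad} and
Lemma~\ref{le:qi}, $\m[\Tb\setminus\T]=0$. Forward branching passes to
predecessors, and backward branching to successors. So for $x\in\T$, every point
$y$ of $g_x$ is regular. By uniqueness $g_y$ extends $g_x$, and then $g_x$ extends
$g_y$. Thus $g_y=g_x$, and $\T$ is partitioned into needles.

Enumerate the rationals and set $\mathsf Q(x):=g_x(t)$, where $t$ is the first
rational in $I_x$. Let $Q$ be the set of fixed points of $\mathsf Q$ in $\T$. The
measurable bijection $(\alpha,t)\mapsto g_\alpha(t)$, whose inverse is
$(\mathsf Q,u)$, identifies $\T$ with
\[
\Omega:=\{(\alpha,t):\alpha\in Q,\ t\in I_\alpha\}.
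\]
Choose a continuous $\omega>0$ on $\M$ such that $\n:=\omega\,\m|_{\T}$ is a
probability measure, and let $\q:=\mathsf Q_\sharp\n$. For measurable
$Z\subset\Omega$, put $Z^s:=\{(\alpha,t)\in\Omega:(\alpha,t+s)\in Z\}$. Fubini's
theorem gives
\[
\int_{\R}\n[Z^s]\dd s=(\q\otimes\Leb)[Z].
\]
If $\n[Z]=0$, the left-hand side vanishes by Lemma~\ref{le:qi}. Conversely, if the
right-hand side vanishes, pick $s_j\to0$ with $\n[Z^{s_j}]=0$. The sets
$(Z^{s_j})^{-s_j}$ are $\n$-negligible by Lemma~\ref{le:qi}, and they cover $Z$
because each $I_\alpha$ is open.

Thus the $\sigma$-finite measures $\m$ and $\q\otimes\Leb$ on $\Omega$ are
equivalent. So $\m=h\,(\q\otimes\Leb)$ for a function $h$ with values in
$(0,\infty)$. This is \eqref{eq:dis} with $h_\alpha:=h(\alpha,\cdot)$.
\end{proof}

\begin{remark}[Consistency with \cite{BM}]\label{re:cons}
Two successors of a point are incomparable exactly when the nearer one differs
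from the point at the same distance on an $l$-geodesic to the other. Hence our
regular points form the transport set $\T_u$ of \cite[\S6.2]{BM}, and our needles
are its transport rays, up to an $\m$-negligible set. The densities are unique
once $\q$ is fixed. The local finiteness stated there also holds: since
$\int\omega(g_\alpha(t))\,h_\alpha(t)\dd t=1$ for $\q$-a.e.~$\alpha$, the
conditional measures are uniformly bounded on each compact set.
\end{remark}

\subsection{Localization of the curvature bound}
For $K\in\R$, let $W_K$ be the set of pairs $(x,y)$ such that $k>K$ on $J(x,y)$.
It is open, by global hyperbolicity and the lower semicontinuity of $k$. It
contains $(x,x)$ whenever $k(x)>K$. Call $(\alpha,t,r)$ \emph{$K$-admissible} if
\[
r>0,\qquad Kr^2<N,\qquad t\pm r\in I_\alpha,\qquad
(g_\alpha(t-r),g_\alpha(t+r))\in W_K.
\]
For such $r$, we abbreviate
\[
\varsigma(r):=2\,\sigma_{K/N}^{(1/2)}(2r)=\frac1{\cos(r\sqrt{K/N})}
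=1+\frac{Kr^2}{2N}+O(r^4).
\]

\begin{lemma}[Midpoint inequality]\label{le:mid}
Let $K\in\R$ and $|\lambda|<1$. For $\q\otimes\Leb\otimes\Leb$-a.e.~$K$-admissible
$(\alpha,t,r)$, the numbers $h_0:=h_\alpha(t)$ and $h_\pm:=h_\alpha(t\pm r)$ satisfy
\begin{equation}\label{eq:mid}
h_0^{1/N}\geq\frac{\varsigma(r)}2
\Big[\big((1-\lambda)\,h_-\big)^{1/N}+\big((1+\lambda)\,h_+\big)^{1/N}\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to fix $c\in\R$, to put $r=r(t):=c+\lambda t$, and
to prove \eqref{eq:mid} for a.e.~$(\alpha,t)$ such that $(\alpha,t,r)$ is
admissible. Write $x_\pm:=g_\alpha(t\pm r)$.

Suppose \eqref{eq:mid} fails on a set of positive measure. By separability, the map
$(\alpha,t)\mapsto(t,x_-,x_+,h_0,h_-,h_+)$ on this set takes a value all of whose
neighborhoods have preimages of positive measure. Let $Z$ be the preimage of a
small neighborhood, and $|Z|:=(\q\otimes\Leb)[Z]<\infty$. On $Z$, the points
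$x_\pm$ stay in small compact sets with $C_-\times C_+\subset W_K\cap\{l>0\}$.

Let $(\alpha,t)$ be uniformly distributed in $Z$ with respect to $\q\otimes\Leb$.
The maps $t\mapsto t\pm r(t)$ have slopes $1\pm\lambda$. So the laws $\mu_0$ of
$x_-$, $\nu$ of $g_\alpha(t)$, and $\mu_1$ of $x_+$ have the bounded densities
\begin{equation}\label{eq:dens}
\frac1{|Z|\,(1-\lambda)\,h_-},\qquad\frac1{|Z|\,h_0},\qquad
\frac1{|Z|\,(1+\lambda)\,h_+}
\end{equation}
at these points. Apply Lemma~\ref{le:int} with $s=1/2$ and
$\varphi(t-r(t)):=t+r(t)$. The only successor of $x_-$ at distance $r(t)$ is
$g_\alpha(t)$, so the middle marginal is $\nu$. Hence $\mu_{1/2}:=\nu$ obeys
\eqref{eq:TCD}.

Insert \eqref{eq:dens} and divide by $|Z|^{1/N}$. As the neighborhood shrinks,
$h_0$ and $h_\pm$ converge uniformly to their chosen values, and $\theta$ tends to
the chosen value of $l(x_-,x_+)=2r$. In the limit we get \eqref{eq:mid} at a point
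where it was assumed to fail.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:loc}]
For $\q$-a.e.~$\alpha$, \eqref{eq:mid} holds for all rational $K$ and $\lambda$ and
a.e.~$K$-admissible $(t,r)$. Fix such an $\alpha$ and let
$f:=h_\alpha^{1/(N-1)}$. By continuity in $\lambda$, we may choose
\[
1\pm\lambda=\frac{2f(t\pm r)}{f(t-r)+f(t+r)}.
\]
Then \eqref{eq:mid} becomes
\begin{equation}\label{eq:mid2}
f(t-r)+f(t+r)\leq2\,\varsigma(r)^{-N/(N-1)}f(t)
=\Big[2-\frac{Kr^2}{N-1}+O(r^4)\Big]f(t).
\end{equation}

Given $t_0\in I_\alpha$ and a rational $K<k_\alpha(t_0)$, all $(t,r)$ with $r>0$
and $t\pm r$ near $t_0$ are $K$-admissible. Integrating \eqref{eq:mid2} in $r$, for
one suitable $t$ near $t_0$, shows that $f$ is integrable near $t_0$. Now integrate
\eqref{eq:mid2} in $t$ against a test function $\psi\geq0$ supported near $t_0$,
and move the second difference onto $\psi$. Dividing by $r^2$ and letting $r\to0$
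outside a null set, we obtain
\begin{equation}\label{eq:local}
f''+\frac{K}{N-1}\,f\leq0\quad\text{near }t_0.
\end{equation}

In particular, $f''$ is locally a signed measure, so $f$ has a locally Lipschitz
version. For this version, \eqref{eq:mid2} holds for all $t$ near $t_0$ and all
small $r$. A zero of $f$ would thus make $f$ vanish on an interval, whereas $f>0$
a.e. So $f$ is positive.

Finally, let $\kappa\leq k_\alpha$ be continuous and $\varepsilon>0$. Taking
$\kappa(t_0)-\varepsilon<K<\kappa(t_0)$ in \eqref{eq:local} gives
$(N-1)f''+(\kappa-\varepsilon)f\leq0$ near each $t_0$, hence on $I_\alpha$. Let
$\varepsilon\to0$ and $\kappa\uparrow k_\alpha$.
\end{proof}

\section{Applications}\label{sec:app}

From now on, we discard the $\q$-negligible set of needles on which the conclusion
of Theorem~\ref{th:loc} fails, and write $f_\alpha:=h_\alpha^{1/(N-1)}$.

\subsection{Comparison along a needle}

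\begin{lemma}[Sturm comparison]\label{le:sturm}
Let $\kappa$ be a bounded Borel function on $[a,b]$. Let $f\geq0$ be locally
Lipschitz on $(a,b]$ with $f''+\kappa f\leq0$ on $(a,b)$. Let $w\in C^{1,1}([a,b])$
solve $w''+\kappa w=0$ and be positive on $(a,b)$. Then $w^2\,(f/w)'$ is
nonincreasing. If $w(b)=0$, then $f/w$ is nondecreasing on $(a,b)$.
\end{lemma}

\begin{proof}
The function $w^2\,(f/w)'=f'w-fw'$ has distributional derivative
$(f''+\kappa f)\,w\leq0$. If $w(b)=0$, its limit at $b$ is $-f(b)\,w'(b)\geq0$.
\end{proof}

The next corollary includes the form of \eqref{eq:ODI} stated in \cite[\S6.6]{BM}.

\begin{corollary}[Consequences for the densities]\label{co:dens}
Let $t_0<t_1$ belong to $I_\alpha$.
\begin{enumerate}
\item[(i)] If $\kappa\leq k_\alpha/(N-1)$ is continuous, no nontrivial solution of
$w''+\kappa w=0$ has two zeros in $[t_0,t_1]$.
\item[(ii)] Let $\kappa^+(r):=k_\alpha(t_0+r)/(N-1)$ and
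$\kappa^-(r):=k_\alpha(t_1-r)/(N-1)$. For $0\leq s\leq1$,
\[
f_\alpha((1-s)t_0+st_1)\geq\sigma_{\kappa^-}^{(1-s)}(t_1-t_0)\,f_\alpha(t_0)
+\sigma_{\kappa^+}^{(s)}(t_1-t_0)\,f_\alpha(t_1).
\]
\item[(iii)] The density $h_\alpha$ has a finite limit at every finite endpoint of
$I_\alpha$ near which $k_\alpha$ is bounded from below. This includes the
endpoints at which $g_\alpha$ converges in $\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Between two consecutive zeros, $f_\alpha/|w|$ would be nondecreasing and yet
tend to $\infty$ at the left one.

(ii) By monotone approximation, we may replace $k_\alpha/(N-1)$ by a continuous
minorant $\kappa$. By (i), the right-hand side is then a positive solution $w$ of
$w''+\kappa w=0$ with the same boundary values as $f_\alpha$. By
Lemma~\ref{le:sturm}, $f_\alpha/w$ first increases and then decreases. So it is at
least its boundary value $1$.

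(iii) Near a left endpoint $a$, apply Lemma~\ref{le:sturm} with a negative constant
$\kappa$ and $w(t)=\sinh(\sqrt{-\kappa}\,(b-t))$. The nonnegative function
$f_\alpha/w$ decreases as $t\downarrow a$. Right endpoints are symmetric.
\end{proof}

\subsection{Needles issuing from an achronal set}
Let $V$ be a Borel set which is \emph{achronal}, meaning that $V\cap I^+(V)$ is
empty, and \emph{future timelike complete}, meaning that $J^-(y)\cap V$ has compact
closure in $V$ for each $y\in I^+(V)$. Set
\[
E:=V\cup I^+(V),\qquad u(y):=\sup_{x\in V}l_+(x,y).
\]
The set $E$ contains all $l$-geodesics starting in it, and $u$ is lower
semicontinuous with zero set $V$. For $y\in E$, compactness gives $x\in V$ with
$l(x,y)=u(y)$. The reverse triangle inequality then yields \eqref{eq:steep}.

Every point of $I^+(V)$ thus has a predecessor in $V$, and the needles of
Theorem~\ref{th:loc} cover $\m$-almost all of $I^+(V)$. Moreover,
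$I_\alpha=(0,b_\alpha)$ with \emph{length} $b_\alpha\in(0,\infty]$. The regular
point $\alpha$ has a unique predecessor in $V$, the \emph{footpoint}
$g_\alpha(0)$, and an $l$-geodesic from it to $\alpha$ follows the needle. So
$g_\alpha$ is continuous at $0$, and $h_\alpha(0):=\lim_{t\to0}h_\alpha(t)$ exists
by Corollary~\ref{co:dens}.

\begin{proof}[Proof of Theorem~\ref{th:FG}]
Take $V=\{o\}$, so that $u=l(o,\cdot)$. Suppose the open set
$\{l(o,\cdot)>R\,\e^{\pi/\beta}\}$ is nonempty. It then has positive measure, so
some needle has $b_\alpha>R\,\e^{\pi/\beta}$. Choose $a>R$ with
$a\,\e^{\pi/\beta}<b_\alpha$. The function
\[
w(t):=\sqrt t\,\sin(\beta\log(t/a))
\]
solves $w''+(1/4+\beta^2)\,t^{-2}\,w=0$ and vanishes at $a$ and
$a\,\e^{\pi/\beta}$. This contradicts Corollary~\ref{co:dens}\,(i). Hence
$l(x,y)\leq l(o,y)\leq R\,\e^{\pi/\beta}$ for all $x,y\in I^+(o)$.
\end{proof}

\subsection{Hawking-type singularity theorem}\label{sub:hawking}
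Define the measure $\mathrm d\ar(\alpha):=h_\alpha(0)\dd\q(\alpha)$ on $Q$. The
\emph{surface measure} $\hh_0$ on $V$ is its image under the footpoint map. It does
not depend on the normalization of $\q$, and by Remark~\ref{re:cons} it is the
measure of \cite[\S7.3]{BM}. For $T,t>0$ and $\phi\colon V\to[0,\infty)$, set
\[
V^{0,T}:=\T\cap\{u\leq T\},\qquad
V_{t,\phi}:=\{g_\alpha(s)\in\T: s\leq t\,\phi(g_\alpha(0))\}.
\]

\begin{definition}[Mean curvature bound {\cite{BM,CM24}}]
The set $V$ has \emph{forward mean curvature at most $-\beta$} if $\hh_0$ is Radon,
the footpoint image of $\q$ is absolutely continuous with respect to $\hh_0$, and
all bounded, compactly supported Borel functions $\phi\geq0$ on $V$ satisfy
\begin{equation}\label{eq:mean}
\liminf_{t\to0}\frac2{t^2}\Big[\m[V_{t,\phi}]-t\int_V\phi\dd\hh_0\Big]
\leq-\beta\int_V\phi^2\dd\hh_0.
\end{equation}
\end{definition}

For $0<b<b_\alpha$, the function $k_-\circ g_\alpha$ is bounded on $[0,b]$. Let
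$w_{\alpha,b}$ solve
\[
(N-1)\,w''=(k_-\circ g_\alpha)\,w,\qquad w(0)=1,\qquad w(b)=0.
\]
Solving backward from $b$ shows that $w_{\alpha,b}$ exists and is convex and
decreasing. By Lemma~\ref{le:sturm},
\begin{equation}\label{eq:lower}
f_\alpha\geq f_\alpha(0)\,w_{\alpha,b}\quad\text{on }[0,b].
\end{equation}
Given $T,\delta>0$ and a needle with $b_\alpha\geq T+\delta$, put
\[
c_\alpha:=\sup_{T<b<T+\delta}w_{\alpha,b}(T)^{N-1}.
\]
The constant $c$ of \cite[\S7.3]{BM} is the essential infimum of the numbers
$w_{\alpha,T+\delta}(T)^{N-1}$, written there as quotients of generalized sine
functions. Letting $b\uparrow T+\delta$ shows that it is admissible below.

\begin{theorem}[Hawking-type theorem for general $k$]\label{th:H2}
Let $V$ be an achronal, future timelike complete Borel set with $\hh_0[V]<\infty$
and forward mean curvature at most $-\beta<0$. Let $T,\delta,c>0$, and suppose
$c\leq c_\alpha$ for $\q$-a.e.~$\alpha$ with $b_\alpha\geq T+\delta$. If
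\begin{equation}\label{eq:hyp}
\int_{V^{0,T}}k_-\dd\m<c\,\hh_0[V]\,\Big[\beta-\frac{N-1}T\Big],
\end{equation}
then the needles of length less than $T+\delta$ have positive $\ar$-measure.
\end{theorem}

In \cite{BM}, where needles are identified with their footpoints, this conclusion
reads $\hh_0[V\setminus\mathrm{Reach}_{T+\delta}]>0$.

\begin{proof}
Suppose that $b_\alpha\geq T+\delta$ for $\ar$-a.e.~$\alpha$. For such $\alpha$ and
$w:=w_{\alpha,T}$, Taylor's formula and $0\leq w\leq1$ give
\[
-w'(0)=\frac1T+\int_0^T\Big[1-\frac tT\Big]w''(t)\dd t
\leq\frac1T+\frac1{N-1}\int_0^Tk_-(g_\alpha(t))\dd t=:A_\alpha.
\]
Apply \eqref{eq:lower} first with $b=T$, using the convexity of $w$. Then apply it
with $T<b<T+\delta$, using that $w_{\alpha,b}$ decreases. For $0\leq s\leq T$, we get
\begin{equation}\label{eq:two}
h_\alpha(s)\geq h_\alpha(0)\,(1-A_\alpha s)_+^{N-1},\qquad
h_\alpha(s)\geq c\,h_\alpha(0).
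\end{equation}
The second bound, together with \eqref{eq:dis} and \eqref{eq:hyp}, yields
\begin{equation}\label{eq:A}
(N-1)\int_QA_\alpha\dd\ar\leq\frac{N-1}T\,\hh_0[V]
+\frac1c\int_{V^{0,T}}k_-\dd\m<\beta\,\hh_0[V].
\end{equation}

Let $\phi$ be the indicator function of a compact set $C\subset V$, and let $Q_C$
be the set of needles with footpoint in $C$. For $t\leq T$, the first bound in
\eqref{eq:two} gives
\[
\m[V_{t,\phi}]-t\,\hh_0[C]\geq\int_{Q_C}\int_0^t
\big[(1-A_\alpha s)_+^{N-1}-1\big]\dd s\dd\ar(\alpha).
\]
The integrand is at most $\max\{1,N-1\}\,A_\alpha\,s$ in absolute value, and $A$ is
$\ar$-integrable by \eqref{eq:A}. Dominated convergence and \eqref{eq:mean}
therefore imply
\[
\beta\,\hh_0[C]\leq(N-1)\int_{Q_C}A_\alpha\dd\ar.
\]
The finite measure $\hh_0$ is inner regular, so taking the supremum over $C$
contradicts \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:H}]
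Since $k_-\leq-K$, we have $w_{\alpha,b}''\leq\varkappa^2\,w_{\alpha,b}$. By
Lemma~\ref{le:sturm}, the quotient $w_{\alpha,b}(t)/\sinh(\varkappa\,(b-t))$ is
nondecreasing in $t$. Comparing $t=0$ with $t=T$ and letting $b\uparrow T+\delta$
gives
\[
c_\alpha\geq\Big[\frac{\sinh(\varkappa\,\delta)}
{\sinh(\varkappa\,(T+\delta))}\Big]^{N-1}.
\]
Thus Theorem~\ref{th:H2} applies with this value of $c$.
\end{proof}

\end{document}
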